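\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{{\rm Trace}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Optimal growth conditions for Hamilton-Jacobi-Bellman equations with unbounded controls in the diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider parabolic Hamilton-Jacobi-Bellman equations whose running cost behaves like $|\alpha|^p$ and whose diffusion grows linearly with the control $\alpha$. Da Lio and Ley studied viscosity solutions of growth $o(1+|x|^p)$ and asked whether uniqueness holds in the class $O(1+|x|^p)$. We answer this question for every $p>1$ and find the optimal growth for the comparison principle. For $p>2$ the answer is yes. For $p=2$ comparison holds above an explicit threshold $-\kappa_*|x|^2$, which covers stochastic linear quadratic problems with quadratic terminal cost. At the threshold, one such problem has a continuum of smooth solutions. For $p<2$ even bounded solutions may fail to be unique, but comparison holds when the diffusion grows at most like $|\alpha|^{p/2}$.
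\end{abstract}

\section{Introduction}

In \cite{dl}, Da Lio and Ley study the degenerate parabolic problem
\begin{equation}\label{hjb}
\left\{\begin{array}{ll}
u_t+H(x,t,Du,D^2u)+f(x,t,u,s(x,t)Du)=0&\mbox{in }\R^N\times(0,T],\\[1mm]
u(x,0)=\psi(x)&\mbox{in }\R^N,
\end{array}\right.
\end{equation}
where $f$ is convex in its last variable, $H(x,t,q,X)=\sup_{\alpha\in A}h(x,t,q,X,\alpha)$ and
$$
h(x,t,q,X,\alpha)=-\langle b(x,t,\alpha),q\rangle-\ell(x,t,\alpha)-\Tr[\sigma\sigma^T(x,t,\alpha)X].
$$
The control set $A$ is unbounded, $b$ and $\sigma$ grow at most linearly in $(x,\alpha)$, and $\ell\ge\nu|\alpha|^p-C(1+|x|^p)$ for some $p>1$. When $\sigma$ is unbounded in $\alpha$, the Hamiltonian may take the value $+\infty$.
\smallskip

Their main result \cite[Theorem 2.1]{dl} is a comparison principle for sub- and supersolutions which are $o(1+|x|^p)$ at infinity. This class leaves out the stochastic linear quadratic problem with $\psi(x)=|x|^2$. They reach the class $O(1+|x|^p)$ when $\sigma$ is bounded in the control (\cite[Theorem 3.1]{dl}, and \cite{dll06} for $p=2$), and they ask whether uniqueness holds in that class in general.
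\smallskip

The answer depends on the position of $p$ with respect to $2$. Our comparison result is Theorem~\ref{main}, and the counterexamples are in Section~\ref{sec:opt}.
\begin{itemize}
\item If $p>2$, the answer is yes. Comparison even holds up to the growth $|x|^p(\log|x|)^{(p-2)/2}$.
\item If $p=2$, comparison holds for subsolutions below $C(1+|x|^2)\log(e+|x|)$ and supersolutions above $-\kappa|x|^2-C$, provided $\kappa$ is less than an explicit constant $\kappa_*$. Uniqueness fails for $\kappa=\kappa_*$, already for a linear quadratic problem with constant coefficients, positive definite costs and $\psi(x)=|x|^2$.
\item If $1<p<2$, there may be two bounded smooth solutions. If $\sigma$ grows at most like $|\alpha|^{p/2}$ in the control, comparison holds up to the growth $|x|^p(\log|x|)^{p-1}$. The exponent $p/2$ is optimal.
\end{itemize}
The logarithms are particular cases of an integral condition of Osgood type, which we show to be necessary and sufficient in all three cases. When $\sigma$ is bounded in the control we obtain the growth $|x|^p(\log|x|)^{p-1}$ for all $p>1$, so \cite[Theorem 3.1]{dl} is improved as well.
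\smallskip

We add one assumption to those of \cite{dl}, called {\bf (C)} below. It consists of the above bound on $\sigma$ for $p<2$ and of some uniformity, with respect to $\alpha$, in the continuity of the data in time. Neither part can be removed: without either of them, the statement of \cite[Theorem 2.1]{dl} is false even for bounded functions (Theorem~\ref{thm-sub} and Remark~\ref{rem-time}). Under {\bf (C)}, that theorem is contained in ours.
\smallskip

Let us describe the proof. As in \cite{dll06,dl}, we use the convexity of the equation and move the subsolution $u$ slightly before comparing it with the supersolution $v$. In those papers one estimates $\mu u-v$, for a fixed $\mu<1$, by a function defined on the whole space. For $p=2$ this forces the quadratic growth of $\mu u-v$ to be of order $1-\mu$. We work instead in bounded cylinders, and choose the weight of the convex combination according to the size of $u-v$ on the boundary. This gives an inequality between two consecutive cylinders, and we conclude by iterating it from infinity. For $p=2$ the iteration is in the spirit of Krasnosel'skii's uniqueness argument for concave operators \cite{kras}.
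\smallskip

We now discuss related work. Krylov \cite{krylov} treated linear quadratic problems by a method which, as explained in \cite{dl}, depends on the polynomial form of the data. Koike and Ley \cite{kl} adapted the technique of \cite{dll06} to stationary equations. Barles, Quaas and Rodr\'{\i}guez-Paredes \cite{bqr} proved uniqueness of solutions bounded from below, with no upper bound, for $u_t-\Delta u+|Du|^m=f$ with $m>2$. See also Delbaen, Hu and Richou \cite{dhr} for quadratic BSDEs and Chaintron \cite{chaintron} for classical solutions of linear growth. In \cite{kl,bqr,dhr,chaintron} there is no unbounded control in the diffusion, and we know of no earlier answer to the question of \cite{dl}. Our integral condition is a nonlinear analogue of T\"acklind's condition for the heat equation \cite{tacklind}. The linear quadratic counterexample was suggested by the non-uniqueness found by Rodr\'{\i}guez and V\'azquez \cite{rv} for fast diffusion equations in dimension one.
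\smallskip

Existence of solutions for general data is not studied here. Optimality always refers to the class of all equations satisfying our assumptions; a particular equation may have a larger uniqueness class.
\smallskip

We use the following notation. $\mathcal{S}_N$ is the set of symmetric $N\times N$ matrices, and matrices carry the norm $|\sigma|^2=\Tr[\sigma\sigma^T]$. We write $B_\rho$ for the open ball of radius $\rho$ centered at $0$, $r^+=\max\{r,0\}$ and $p'=p/(p-1)$.

\section{Comparison under optimal growth conditions}\label{sec:comp}

The first two assumptions are those of \cite{dl}. All the data are continuous, and the inequalities hold for all values of the variables unless a restriction is indicated. For each $R>0$, $m_R$ is a modulus of continuity.
\medskip

\noindent{\bf (A)} (Assumption on $H$) $A$ is a nonempty subset of a normed space, $p>1$, $\nu>0$, and
\begin{enumerate}
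\item[(i)] $|b(x,t,\alpha)-b(y,t,\alpha)|\le C_b(1+|\alpha|)|x-y|$ and $|b|\le C_b(1+|x|+|\alpha|)$;
\item[(ii)] $\nu|\alpha|^p-C_\ell(1+|x|^p)\le\ell\le C_\ell(1+|x|^p+|\alpha|^p)$, and\\
$|\ell(x,t,\alpha)-\ell(y,t,\alpha)|\le(1+|\alpha|^p)m_R(|x-y|)$ for $x,y\in B_R$;
\item[(iii)] $|\sigma(x,t,\alpha)-\sigma(y,t,\alpha)|\le C_\sigma|x-y|$ and $|\sigma|\le C_\sigma(1+|x|+|\alpha|)$.
\end{enumerate}

\noindent{\bf (B)} (Assumption on $f$) The map $z\mapsto f(x,t,r,z)$ is convex, and
\begin{enumerate}
\item[(i)] $|f(x,t,r,z)|\le C_f(1+|x|^p+|r|+|z|^{p'})$;
\item[(ii)] $|f(x,t,r,z)-f(y,t,r,z)|\le m_R((1+|r|+|z|)|x-y|)$ for $x,y\in B_R$;
\item[(iii)] $|f(x,t,r,z)-f(x,t,r',z)|\le\hat C|r-r'|$;
\item[(iv)] the matrix $s$ satisfies $|s|\le C_s$ and $|s(x,t)-s(y,t)|\le C_s|x-y|$.
\end{enumerate}

\noindent{\bf (C)} (Additional assumption)
\begin{enumerate}
\item[(i)] For $F=b,\ell,\sigma\sigma^T$ and $x\in B_R$,
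$$|F(x,t,\alpha)-F(x,t',\alpha)|\le(1+|\alpha|^p)\,m_R(|t-t'|).$$
If $p>2$, this is only required for $|\alpha|\le R$.
\item[(ii)] If $p<2$, then $|\sigma|\le C_\sigma(1+|x|+|\alpha|^{p/2})$.
\end{enumerate}
Note that {\bf (C)}(i) is automatic for data independent of $t$, for linear quadratic data, and whenever $p>2$ and $A$ is closed in a finite dimensional space.

The Hamiltonian $H$ is lower semicontinuous, with values in $(-\infty,+\infty]$. Let $H^*$ be its upper semicontinuous envelope.

\begin{Definition}\label{def}
An upper semicontinuous $u:\R^N\times[0,T]\to\R$ is a subsolution if
$$\varphi_t+H(x,t,D\varphi,D^2\varphi)+f(x,t,u,sD\varphi)\le0$$
at every local maximum point $(x,t)$ of $u-\varphi$ with $t>0$ and $\varphi\in C^2$. A lower semicontinuous $v:\R^N\times[0,T]\to\R$ is a supersolution if
$$\varphi_t+H^*(x,t,D\varphi,D^2\varphi)+f(x,t,v,sD\varphi)\ge0$$
at every local minimum point $(x,t)$ of $v-\varphi$ with $t>0$ and $\varphi\in C^2$. A locally bounded $u$ is a solution of \eqref{hjb} if its envelopes $u^*$ and $u_*$ are a sub- and a supersolution and $u^*(\cdot,0)\le\psi\le u_*(\cdot,0)$.
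\end{Definition}

In \cite[Definition 2.1]{dl} the second inequality is required with $H$ in place of $H^*$, which is more restrictive. Our comparison result therefore applies to that definition too, and all our counterexamples are valid for both.

We say that $\sigma$ is \emph{bounded in the control} if $|\sigma|\le C_\sigma(1+|x|)$. We call \emph{critical} the case where $p=2$ and $\sigma$ is not bounded in the control. We set
$$
\theta=\frac1{p-1}\ \mbox{ if $p\le2$ or $\sigma$ is bounded in the control},\qquad\theta=\frac2{p-2}\ \mbox{ otherwise.}
$$
Our main result is the following.

\begin{Theorem}\label{main}
Assume {\bf (A)}, {\bf (B)}, {\bf (C)}. Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing with
\begin{equation}\label{osgood}
\int_1^\infty\frac{dr}{r\,\omega(r)^\theta}=+\infty.
\end{equation}
Let $u$ be a subsolution and $v$ a supersolution such that $u(\cdot,0)\le v(\cdot,0)$ and
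\begin{equation}\label{growth}
u(x,t)\le(1+|x|^p)\,\omega(|x|),\qquad v(x,t)\ge-(1+|x|^p)\,\omega(|x|).
\end{equation}
In the critical case, suppose also that there are $P\in C([0,T];\mathcal{S}_N)$ and $\nu_0,C_0>0$ such that, for all $x,t,\alpha$,
\begin{equation}\label{thr}
v\ge\langle P(t)x,x\rangle-C_0,\qquad\ell+2\,\Tr[\sigma\sigma^TP(t)]\ge\nu_0|\alpha|^2-C_0(1+|x|^2).
\end{equation}
Then $u\le v$ in $\R^N\times[0,T]$.
\end{Theorem}

Constants satisfy \eqref{osgood}, and so does $C(\log(e+r))^{1/\theta}$. By {\bf (A)}, the second inequality in \eqref{thr} holds for $P=-\kappa I$ whenever
$$0\le\kappa<\kappa_*:=\frac{\nu}{2C_\sigma^2}.$$
Hence we have

\begin{Corollary}\label{cor}
Assume {\bf (A)}, {\bf (B)}, {\bf (C)}. If $p\neq2$, then \eqref{hjb} has at most one solution in the class $O(1+|x|^p)$. If $p=2$, it has at most one solution satisfying $-\kappa|x|^2-C\le u\le C(1+|x|^2)$ for some $C$ and some $\kappa<\kappa_*$.
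\end{Corollary}

We give two applications before the proof.

\begin{Example}[Quadratic terminal cost]
After time reversal, the equation left open in \cite[Example 2.1]{dl} is
$$u_t+\sup_{\alpha\in\R}\{-\alpha^2(u_{xx}+1)\}-xu_x=0,\qquad u(x,0)=x^2.$$
Here $\kappa_*=1/2$. So $e^{2t}x^2$ is the only solution of quadratic growth which lies above $-\kappa x^2-C$ for some $\kappa<1/2$. In particular it is the only nonnegative one.
\end{Example}

\begin{Example}[Indefinite linear quadratic problems]
Let $b$ be linear in $(x,\alpha)$, let the columns of $\sigma$ be $C_j(t)x+D_j(t)\alpha$ with $\alpha\in\R^d$, and let $\ell=\langle Q(t)x,x\rangle+\langle R(t)\alpha,\alpha\rangle$. The second inequality in \eqref{thr} then means that $R+2\sum_jD_j^TPD_j$ is positive definite on $[0,T]$. This is the constraint attached to the Riccati equation by Chen, Li and Zhou \cite{clz}. In the critical case our proof does not use the lower bound on $\ell$ in {\bf (A)}(ii), so $R$ may be indefinite. If the Riccati equation has a solution $P$ satisfying the constraint, then $\langle P(t)x,x\rangle$ is the only solution of quadratic growth in the class defined by \eqref{thr}.
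\end{Example}

\noindent{\bf Proof of Theorem \ref{main}.} We first state three lemmas, whose proofs are given at the end of the section. For $\gamma>0$ we set
$$
H_\gamma(x,t,q,X)=\sup_{\alpha\in A}\{h(x,t,q,X,\alpha)+\gamma(1+|\alpha|^p)\},
$$
and we put $d=e^{-2\hat Ct}(u-v)$.

\begin{Lemma}[A substitute for the continuity of $H$]\label{lem-cont}
For all $R,\gamma>0$ there is $\delta>0$ such that $H^*(Z')\le H_\gamma(Z)$ whenever $Z=(x,t,q,X)$ satisfies $|Z|\le R$ and $|Z'-Z|\le\delta$.
\end{Lemma}

Let $Q=\overline B_\rho\times[t_0,t_1]$ with $0\le t_0<t_1\le T$, and let $\partial_pQ$ be the part of $Q$ where $|x|=\rho$ or $t=t_0$. We call a smooth function $\phi$ a \emph{barrier} in $Q$ if, for some $\gamma>0$,
\begin{equation}\label{barrier}
\phi\le v\quad\mbox{and}\quad\phi_t+H_\gamma(x,t,D\phi,D^2\phi)+f(x,t,\phi,sD\phi)\le0\quad\mbox{in }Q.
\end{equation}

\begin{Lemma}[A local maximum principle]\label{lem-max}
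If $\phi$ is a barrier in $Q$ and $k>0$, then $w=d-k(v-\phi)$ satisfies $\max_Qw\le\max_{\partial_pQ}w^+$.
\end{Lemma}

For $0\le t\le T$, let $\M(\rho,t)$ be the maximum of $d^+$ over $\overline B_\rho\times[0,t]$. Then $\M(\rho,0)=0$, and we set $\M(\rho,t)=0$ for $t<0$. The function $\M$ is nondecreasing in both variables.

\begin{Lemma}[An inequality between two cylinders]\label{lem-two}
Suppose that we are not in the critical case, and let $\lambda\in(0,1)$. There is $c>0$, depending only on $\lambda$ and the data, with the following property. Let $\rho,K\ge1$, with $K\le c\rho^{2-p}$ if $p<2$. If $u\le K\rho^p$ and $v\ge-K\rho^p$ in $\overline B_{2\rho}\times[0,T]$, then
$$
\M(\rho,t)\le(1-\lambda)\M(2\rho,t-cK^{-\theta})+\lambda\M(2\rho,t)\quad\mbox{for all }t\le T.
$$
\end{Lemma}

We now prove the theorem. Steps 1 and 2 treat the non-critical case, and Steps 3 and 4 the critical one.
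\medskip

\noindent{\it 1. Choice of the scales.} Let $R_n=2^{2^n}$ and $K_n=(1+2^p)\omega(R_{n+1})$. Since
$$\int_{R_{n+1}}^{R_{n+2}}\frac{dr}{r\,\omega(r)^\theta}\le\frac{2^{n+1}\log2}{\omega(R_{n+1})^{\theta}},$$
\eqref{osgood} gives $\sum2^nK_n^{-\theta}=\infty$. Call $n$ \emph{good} if $K_n^\theta\le4^n$. The other indices contribute at most $\sum2^{-n}$, so the sum over good indices diverges. Let $\lambda=4^{-(2p+3)}$ and let $c$ be given by Lemma~\ref{lem-two}. For all large good $n$ we have $K_n\le R_n$, and also $K_n\le cR_n^{2-p}$ if $p<2$.
\medskip

\noindent{\it 2. Iteration.} Fix a large good $n$ and let $J=2^n$, so that $R_{n+1}=R_n^2=2^JR_n$. By \eqref{growth}, Lemma~\ref{lem-two} applies with $K=K_n$ and $\rho=R_n,2R_n,\dots,2^{J-1}R_n$. Using it $J$ times we get
$$
\M(R_n,t)\le\sum_{i=0}^J\binom Ji(1-\lambda)^i\lambda^{J-i}\,\M(R_{n+1},t-icK_n^{-\theta}).
$$
The terms with $i\ge J/2$ add up to at most $\M(R_{n+1},t-\tau_n)$, where $\tau_n=c\,2^{n-1}K_n^{-\theta}$. The coefficients of the other terms add up to at most $(2\sqrt\lambda)^J=R_n^{-2p-2}$. Moreover
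$$\M(R_{n+1},T)\le2K_n(R_{n+1}/2)^p\le R_n^{2p+1}.$$
Therefore
$$
\M(R_n,t)\le\M(R_{n+1},t-\tau_n)+1/R_n\quad\mbox{for all }t\le T.
$$
If $n$ is not good, the same inequality holds trivially with $\tau_n=0$. Since $\sum\tau_n=\infty$, we reach a negative time after finitely many applications. Hence $\M(R_n,T)\le\sum_{j\ge n}1/R_j$ for all large $n$. The left-hand side is nondecreasing in $n$ and the right-hand side tends to $0$. So $d\le0$.
\medskip

\noindent{\it 3. Barriers in the critical case.} Let $g(x)=1+|x|^2$ and $\eta=\nu_0/(216\,C_\sigma^2)$. Let $\tau>0$ be so small that $|P(t)-P(t')|\le\eta$ for $|t-t'|\le\tau$. Fix $t_0\in[0,T)$, let $t_1=\min\{t_0+\tau,T\}$ and, for $j\ge1$, let $Q_j=\{g\le2^j\}\times[t_0,t_1]$. Define
$$
W=\langle P(t_0)x,x\rangle-C_0-\eta g\Big(2+\frac{t-t_0}\tau\Big),\qquad\phi_j=W+\eta g\,(1-2^{-j}g).
$$
By \eqref{thr} we have $v-W\ge\eta g$, hence $\phi_j\le v$. Since $D^2(g^2)\le12gI$, we have in $Q_j$
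$$
D^2\phi_j\ge2P(t)-18\eta I,\qquad|\phi_j|\le Cg,\qquad|D\phi_j|\le C\sqrt g.
$$
Here and in the rest of this step, constants do not depend on $j$, $t_0$ or $\tau$. We have $|\sigma|^2\le3C_\sigma^2(g+|\alpha|^2)$, so \eqref{thr} and the choice of $\eta$ give
$$
-\ell-\Tr[\sigma\sigma^TD^2\phi_j]\le-\tfrac34\nu_0|\alpha|^2+Cg.
$$
Also $|b||D\phi_j|\le\frac14\nu_0|\alpha|^2+Cg$ and $|f(x,t,\phi_j,sD\phi_j)|\le Cg$. Thus $H_{\nu_0/2}+f$, evaluated on $\phi_j$, is at most $C_1g$ in $Q_j$. Since $\partial_t\phi_j=-\eta g/\tau$, we may fix $\tau\le\eta/C_1$, and then $\phi_j$ is a barrier in $Q_j$ for all $j$ and $t_0$.
\medskip

\noindent{\it 4. Conclusion in the critical case.} Since $\tau$ does not depend on $t_0$, it is enough to show that $d(\cdot,t_0)\le0$ implies $d\le0$ in $\R^N\times[t_0,t_1]$. Let
$$k_j=\sup_{Q_j}\frac{d^+}{v-W}.$$
This is a nondecreasing sequence of finite numbers. Suppose that $k_j>0$ for $j\ge j_0$. The function $d-k_{j+1}(v-\phi_{j+1})$ is nonpositive on $\partial_pQ_{j+1}$: at time $t_0$ because $d\le0$ and $\phi_{j+1}\le v$, and on the lateral side because $\phi_{j+1}=W$ there. By Lemma~\ref{lem-max} it is nonpositive in $Q_{j+1}$. In particular
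$$
d\le k_{j+1}\big(v-W-\tfrac12\eta g\big)\quad\mbox{in }Q_j.
$$
By \eqref{growth}, $g\ge d/(2\omega_j)$ in $Q_j$, where $\omega_j=\omega(2^{j/2})$. Hence
$$\Big(\frac1{k_{j+1}}+\frac\eta{4\omega_j}\Big)d\le v-W\ \mbox{ in }Q_j,\quad\mbox{and so}\quad\frac1{k_j}\ge\frac1{k_{j+1}}+\frac\eta{4\omega_j}.$$
Summing, we get $1/k_{j_0}\ge\frac\eta4\sum_{j\ge j_0}1/\omega_j$. This series diverges by \eqref{osgood}, since $\theta=1$. We have reached a contradiction, so all the $k_j$ vanish.\hfill$\Box$
\medskip

It remains to prove the lemmas.
\medskip

\noindent{\bf Proof of Lemma \ref{lem-cont}.} If $p\le2$, then $|b|+|\sigma|^2\le C(1+|\alpha|^p)$ for bounded $x$. By {\bf (A)} and {\bf (C)}, the functions $Z\mapsto h(Z,\alpha)/(1+|\alpha|^p)$, $\alpha\in A$, are uniformly equicontinuous on bounded sets. If $p>2$ and $Z$ stays bounded, then $h(Z,\alpha)\le C(1+|\alpha|^2)-\nu|\alpha|^p$. So the supremum defining $H$ can be restricted to a bounded set of controls, and on that set the same equicontinuity holds. In both cases there is $\delta$ such that $H(Z'')\le H_\gamma(Z)$ for $|Z|\le R$ and $|Z''-Z|\le2\delta$. The claim follows.\hfill$\Box$
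\medskip

\noindent{\bf Proof of Lemma \ref{lem-max}.} Suppose that $\bar w:=\max_Qw>\max_{\partial_pQ}w^+$.
\medskip

\noindent{\it Step 1. The top of the cylinder.} The viscosity inequalities also hold at extrema at time $t_1$ which are only relative to $\{t\le t_1\}$. To see this, make the extremum strict and add $n((t-t_1)^+)^3$ to the test function for $u$, or subtract it for $v$. The new term in the inequality has a favorable sign, and we can let $n\to\infty$ because $H$ is lower and $H^*$ is upper semicontinuous. From now on, jets are taken relative to $B_\rho\times(t_0,t_1]$.
\medskip

\noindent{\it Step 2. A convex combination.} Let $a(t)=e^{-2\hat Ct}$ and
$$
\mu=\frac a{a+k},\qquad U=\frac{au+k\phi-\bar w}{a+k}.
$$
Then $U-v=(w-\bar w)/(a+k)$. So $\max_Q(U-v)=0$, and the maximum is attained only outside $\partial_pQ$, at points where $w=\bar w$.

Let $(\zeta,q,X)$ be a parabolic superjet of $U$ at $(x,t)$. Differentiating the identity $(a+k)U=au+k\phi-\bar w$, we see that $u$ has a superjet $(\zeta_1,q_1,X_1)$ at $(x,t)$ with
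$$
(\zeta+2\hat C\mu(u-U),\,q,\,X)=\mu(\zeta_1,q_1,X_1)+(1-\mu)(\phi_t,D\phi,D^2\phi).
$$
We add $\mu$ times the inequality for $u$ to $1-\mu$ times \eqref{barrier}. The function $h$ is affine in $(q,X)$ and $1-\mu\ge k/(1+k)$. With $3\gamma'=\gamma k/(1+k)$, we obtain
\begin{multline}\label{subU}
\zeta+2\hat C\mu(u-U)+H_{3\gamma'}(x,t,q,X)\\
+\mu f(x,t,u,sq_1)+(1-\mu)f(x,t,\phi,sD\phi)\le0.
\end{multline}
By lower semicontinuity, \eqref{subU} also holds for limiting superjets.
\medskip

\noindent{\it Step 3. Doubling of variables.} Let $(x,t,y,t')$ be a maximum point in $Q\times Q$ of
$$
U(x,t)-v(y,t')-\frac{|x-y|^2}{2\eps}-\frac n2(t-t')^2.
$$
We let $n\to\infty$ and then $\eps\to0$, along subsequences, and write $o(1)$ for quantities which vanish in this double limit. As usual \cite[Proposition 3.7]{cil}, $t-t'\to0$ in the first limit, $|x-y|^2/\eps=o(1)$, and both $(x,t)$ and $(y,t')$ converge to a maximum point $(\bar x,\bar t)$ of $U-v$. The values $U(x,t)$ and $v(y,t')$ converge to $U(\bar x,\bar t)$ and $v(\bar x,\bar t)$. In particular the two points eventually lie outside $\partial_pQ$.

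We apply the theorem of sums \cite[Theorem 3.2]{cil} in the variables $(x,\sqrt{n\eps}\,t)\in\R^{N+1}$ and keep the spatial blocks of the matrices. With $\zeta=n(t-t')$ and $q=(x-y)/\eps$, it provides a limiting superjet $(\zeta,q,X)$ of $U$ at $(x,t)$ and a limiting subjet $(\zeta,q,Y)$ of $v$ at $(y,t')$ such that
\begin{equation}\label{mat}
-\frac3\eps I\le X,Y\le\frac3\eps I,\qquad\langle X\xi,\xi\rangle-\langle Y\xi',\xi'\rangle\le\frac3\eps|\xi-\xi'|^2\quad\mbox{for }\xi,\xi'\in\R^N.
\end{equation}
Thus \eqref{subU} holds, so that $H_{3\gamma'}(x,t,q,X)$ is finite, and
\begin{equation}\label{superv}
\zeta+H^*(y,t',q,Y)+f(y,t',v(y,t'),s(y,t')q)\ge0.
\end{equation}

\noindent{\it Step 4. Estimate of the Hamiltonians.} For fixed $\eps$, $q$ and $Y$ are bounded independently of $n$. So Lemma~\ref{lem-cont} gives $H^*(y,t',q,Y)\le H_{\gamma'}(y,t,q,Y)$ for large $n$. By {\bf (A)} and \eqref{mat}, for all $\alpha\in A$,
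\begin{multline*}
h(y,t,q,Y,\alpha)-h(x,t,q,X,\alpha)\\
\le\big(C_b(1+|\alpha|)+3C_\sigma^2\big)\frac{|x-y|^2}\eps+(1+|\alpha|^p)\,m_\rho(|x-y|).
\end{multline*}
This is at most $\gamma'(1+|\alpha|^p)$ for small $\eps$ and large $n$. Therefore
\begin{equation}\label{estH}
H^*(y,t',q,Y)\le H_{2\gamma'}(x,t,q,X)\le H_{3\gamma'}(x,t,q,X)-\gamma'.
\end{equation}

\noindent{\it Step 5. Estimate of the $f$-terms and conclusion.} In this step $v$ stands for $v(y,t')$, while $u,U,\phi,\mu,s$ are evaluated at $(x,t)$ unless otherwise indicated. By the continuity of $f$ and $s$, and by {\bf (B)}(ii) together with $|q||x-y|=o(1)$,
$$f(y,t',v,s(y,t')q)=f(x,t,v,s(y,t)q)+o(1).$$
Next, $s(y,t)q=\mu\,sq_1+(1-\mu)z$, where
$$z=sD\phi+\frac{(s(y,t)-s(x,t))q}{1-\mu}=sD\phi+o(1)$$
by {\bf (B)}(iv). The convexity of $f$ and {\bf (B)}(iii) give
\begin{multline*}
f(y,t',v,s(y,t')q)\le\mu f(x,t,u,sq_1)+(1-\mu)f(x,t,\phi,sD\phi)\\
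+\hat C\mu|u-v|+\hat C(1-\mu)|v-\phi|+o(1).
\end{multline*}
We combine this with \eqref{subU}, \eqref{superv} and \eqref{estH}, and pass to the limit. At $(\bar x,\bar t)$, where $U=v$, we find
$$
\gamma'+2\hat C\mu(u-v)\le\hat C\mu|u-v|+\hat C(1-\mu)|v-\phi|.
$$
At this point $w>0$ and $\phi\le v$, that is, $\mu(u-v)>(1-\mu)(v-\phi)\ge0$. Hence $\gamma'\le0$, which is a contradiction.\hfill$\Box$
\medskip

\noindent{\bf Proof of Lemma \ref{lem-two}.} Let $\tau=cK^{-\theta}$, $0<t_1\le T$, $t_0=(t_1-\tau)^+$ and $Q=\overline B_{2\rho}\times[t_0,t_1]$. We prove the inequality at $t=t_1$; for $t\le0$ it is trivial.
\medskip

\noindent{\it Step 1. A barrier.} Fix a smooth $\chi:\R^N\to[0,1]$ with $\chi=0$ for $|x|\le1$ and $\chi=1$ for $|x|\ge2$, and set
$$
\phi=-K\rho^p\Big(1+\frac3\lambda\chi\big(\frac x\rho\big)+\frac{t-t_0}\tau\Big).
$$
In $Q$ we have $\phi\le v$ and $|D^i\phi|\le K'\rho^{p-i}$ for $i=0,1,2$, where $K'=C_\lambda K$ and $C_\lambda\ge1$ depends only on $\lambda$ and $N$. By Young's inequality and $p'(p-1)=p$,
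$$
|b||D\phi|+|f(x,t,\phi,sD\phi)|\le\tfrac\nu4|\alpha|^p+C(K')^{p'}\rho^p,
$$
and $p'\le1+\theta$. We claim that
$$
|\sigma|^2|D^2\phi|\le\tfrac\nu4|\alpha|^p+C(K')^{1+\theta}\rho^p.
$$
This is clear if $\sigma$ is bounded in the control. Otherwise, if $p>2$, it follows from Young's inequality applied to $|\alpha|^2K'\rho^{p-2}$, because $p/(p-2)=1+\theta$. If $p<2$, by {\bf (C)}(ii) the term containing the control is $2C_\sigma^2K'\rho^{p-2}|\alpha|^p\le2C_\sigma^2C_\lambda c|\alpha|^p$, and the claim holds for small $c$.

Thus $H_{\nu/2}+f$, evaluated on $\phi$, is at most $C(C_\lambda K)^{1+\theta}\rho^p$. Since $\phi_t=-K^{1+\theta}\rho^p/c$, the function $\phi$ is a barrier in $Q$ if $c$ is small.
\medskip

\noindent{\it Step 2. Choice of $k$.} Let $\M_i=\M(2\rho,t_i)$ for $i=0,1$. We may assume $\M_1>\M_0$, and we take
$$k=\frac{\lambda(\M_1-\M_0)}{3K\rho^p}.$$
For $|x|=2\rho$ we have $v-\phi\ge3K\rho^p/\lambda$. Hence $d-k(v-\phi)\le\M_0$ on $\partial_pQ$, and therefore in $Q$ by Lemma~\ref{lem-max}. At a point of $Q$ where $|x|\le\rho$ and $d>0$, we have $v<u\le K\rho^p$ and $-\phi\le2K\rho^p$. So
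$$d\le\M_0+3kK\rho^p=(1-\lambda)\M_0+\lambda\M_1$$
at such a point. For $t\le t_0$ we already have $d\le\M_0$ in $\overline B_\rho$. This proves the lemma.\hfill$\Box$

\section{Non-uniqueness and optimality of the assumptions}\label{sec:opt}

In this section $f=0$. We first show that Corollary~\ref{cor} fails for $\kappa=\kappa_*$, so that the question of \cite{dl} has a negative answer for $p=2$. Consider, in $\R^3$ and with a scalar control, the linear quadratic problem
$$
dX_r=\sqrt2\,(1+\alpha_r)\,dW_r,\qquad\mbox{minimize}\quad E\Big[\int_t^T(\alpha_r^2+|X_r|^2)\,dr+|X_T|^2\Big].
$$
After time reversal its Bellman equation is
\begin{equation}\label{lq}
u_t+\sup_{\alpha\in\R}\{-(1+\alpha)^2\Delta u-\alpha^2-|x|^2\}=0,\qquad u(x,0)=|x|^2.
\end{equation}
Assumptions {\bf (A)}, {\bf (B)}, {\bf (C)} hold with $p=2$, $\nu=1$ and $C_\sigma=\sqrt3$, so $\kappa_*=1/6$. The Riccati equation yields the solution $(1+t)|x|^2+t-\frac16\log(1+6t/7)$.

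\begin{Theorem}\label{thm-lq}
For every $T>0$, Problem \eqref{lq} has a continuum of classical solutions $u\in C(\R^3\times[0,T])\cap C^\infty(\R^3\times(0,T])$ such that
$$-\tfrac16|x|^2-2T^{1/6}\le u(x,t)\le(1+T)(1+|x|^2).$$
\end{Theorem}

The second result gives a negative answer for $p<2$, and shows that the exponent in {\bf (C)}(ii) is optimal.

\begin{Theorem}\label{thm-sub}
Let $1<p<2$, $p/2<\beta\le1$, $T>0$ and $N=4$. There are data satisfying {\bf (A)}, {\bf (B)}, {\bf (C)}(i) and $|\sigma|\le2(1+|\alpha|^\beta)$ for which \eqref{hjb} has two distinct bounded $C^\infty$ solutions.
\end{Theorem}

Finally, condition \eqref{osgood} is necessary for comparison.

\begin{Proposition}\label{prop}
Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and such that the integral in \eqref{osgood} is finite. In each of the following cases, where $A=\R$ and $\ell=|\alpha|^p$, there are a continuous subsolution $u$ and a continuous supersolution $v$ which satisfy \eqref{growth} and $u(\cdot,0)=v(\cdot,0)$, but not $u\le v$.
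\begin{enumerate}
\item[(a)] $p>1$, $N=1$, $b=\alpha$, $\sigma=0$, so that $\theta=1/(p-1)$.
\item[(b)] $p>2$, $N=1$, $b=0$, $\sigma=\alpha$, so that $\theta=2/(p-2)$.
\item[(c)] $p=2$, $N=2$, $b=0$, $\sigma=\alpha I$, so that $\theta=1$. Here one can take $v\ge0$, so that \eqref{thr} holds with $P=0$.
\end{enumerate}
\end{Proposition}

\begin{Remark}[Assumption {\bf (C)}(i) cannot be removed]\label{rem-time}
In the two examples below $N=1$, $b=0$, and {\bf (A)}, {\bf (B)}, {\bf (C)}(ii) hold. The functions $u$ and $v$ are bounded and coincide at $t=0$.

The first one shows that, for $p\le2$, large controls must be included in {\bf (C)}(i). Let $T=2$, $A=[0,\infty)$, $\sigma=\alpha^{p/2}$ and $\ell=\alpha^p+\min\{3\alpha^p,100|t-1|\alpha^{3p}\}$. Let $\psi=2(1-x^2)^+$, so that $\psi+2x^2$ is convex. For $X\ge-4$ we have $H\le\frac15|t-1|^{-1/2}$. Hence
$$u=\psi-\frac15\int_0^t|r-1|^{-1/2}dr$$
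is a subsolution; it admits no test function from above at $t=1$. Let $v=\psi$ for $t<1$ and $v=\psi/2$ for $t\ge1$. This is a supersolution, because $H\ge0$ everywhere and $H=+\infty$ for $t=1$, $X\le-2$. However $u(0,2)=6/5>1=v(0,2)$.

The second one works for every $p$ and has bounded controls. Let $v=v(t)$ be a $C^1$ function with $v(0)=0$ and $-1\le v'\le-1/2$, which can be touched from below by a $C^2$ function only on a null set of times. One may take for $v'$ a typical Brownian path $B$, scaled and shifted. Indeed, by scaling, the zero-one law and Fubini's theorem, almost surely $\liminf_{\delta\downarrow0}\delta^{-2}\int_t^{t+\delta}(B_r-B_t)\,dr=-\infty$ for almost every $t$. Let $A\subset\R$ be a bounded open set of measure less than $T/2$ which contains this null set. Let $\sigma=0$ and
$$\ell(t,\alpha)=-\big(1-|t-\alpha|/{\rm dist}(\alpha,\R\setminus A)\big)^+.$$
Then $H={\bf 1}_A(t)$, so $v$ is a supersolution and $u=-\int_0^t{\bf 1}_A$ is a subsolution. However $u(T)>-T/2\ge v(T)$.
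\end{Remark}

We now prove the three statements.
\medskip

\noindent{\bf Proof of Theorem \ref{thm-lq}.} When $1+\Delta u>0$, the supremum in \eqref{lq} equals $(1+\Delta u)^{-1}-1-|x|^2$. Setting $u=(t-\frac16)|x|^2+t+w$, we are led to
\begin{equation}\label{eqw}
w_t=-\frac1{6t+\Delta w},\qquad\Delta w\ge0,\qquad w(x,0)=\tfrac76|x|^2.
\end{equation}
Fix $\Lambda>T$. The positive function $M(t)=\frac16\log(\Lambda/t)$ solves the equation in \eqref{eqw} and tends to $+\infty$ as $t\to0$. We construct a solution of \eqref{eqw} which lies below $M$.
\medskip

\noindent{\it 1. A subsolution.} Let
$$
\eta(x,t)=\Big(1+\frac{7|x|^2}{3M(t)}\Big)^{-1/2},\qquad\underline w=M(1-\eta)-2t^{1/6}.
$$
Then $-2t^{1/6}\le\underline w\le\min\{M,\frac76|x|^2\}$, and $\underline w\to\frac76|x|^2$ locally uniformly as $t\to0$. A computation in $\R^3$ gives
$$
\Delta\underline w=7\eta^5,\qquad\underline w_t=-\frac{1-\frac32\eta+\frac12\eta^3}{6t}-\frac13t^{-5/6}.
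$$
Since $0<\eta\le1$, we have $1-\frac32\eta+\frac12\eta^3\ge\max\{0,1-\frac32\eta\}$. Therefore
$$
\underline w_t+\frac1{6t+\Delta\underline w}\le\min\Big\{\frac\eta{4t},\frac1{7\eta^5}\Big\}-\frac13t^{-5/6}<0,
$$
as one sees by distinguishing the cases $\eta\le t^{1/6}$ and $\eta>t^{1/6}$.
\medskip

\noindent{\it 2. Solutions starting at time $\tau\in(0,T)$.} Consider in $\R^3\times[\tau,T]$ the problem
\begin{equation}\label{eqz}
z_t={\rm div}(z^{-2}Dz)+6,\qquad z(\cdot,\tau)=6\tau+7\eta(\cdot,\tau)^5.
\end{equation}
Modify the coefficient $z^{-2}$ outside $[6\tau,6T+7]$ so that it is smooth, positive, and constant for large $|z|$. The modified equation is uniformly parabolic, and the initial datum is smooth with bounded derivatives. So there is a bounded smooth solution $z$ \cite[Chapter V, Theorem 8.1]{lsu}. The maximum principle gives $0\le z-6t\le7$, hence $z$ solves \eqref{eqz} itself. Set
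$$
w^\tau(x,t)=\underline w(x,\tau)-\int_\tau^t\frac{dr}{z(x,r)}.
$$
By \eqref{eqz}, $\Delta w^\tau=z-6t$. So $w^\tau$ is a bounded solution of the equation in \eqref{eqw}, and $w^\tau\le\frac76|x|^2$.

The bounded functions $y_1=w^\tau-M$ and $y_2=\underline w-w^\tau$ are nonpositive at time $\tau$ and satisfy
$$
\partial_ty_1=\frac{\Delta y_1}{6tz},\qquad\partial_ty_2\le\frac{\Delta y_2}{(6t+7\eta^5)z}.
$$
The coefficients are bounded for $t\ge\tau$, so $y_1,y_2\le0$ by the maximum principle. Thus
\begin{equation}\label{squeeze}
\underline w\le w^\tau\le\min\{M,\tfrac76|x|^2\}.
\end{equation}

\noindent{\it 3. The limit $\tau\to0$.} Let $\delta>0$ and $\tau<\delta/2$. Since $6t\le z\le6t+7$, Equation \eqref{eqz} is uniformly parabolic for $t\ge\delta/2$, with constants independent of $\tau$. The interior De Giorgi-Nash and Schauder estimates \cite{lsu} bound all derivatives of $z$ for $t\ge\delta$. By \eqref{squeeze} and the identities $\Delta w^\tau=z-6t$ and $w^\tau_t=-1/z$, all derivatives of $w^\tau$ are locally bounded there too.

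So a subsequence converges, with all derivatives, locally uniformly in $\R^3\times(0,T]$. The limit $w$ solves the equation in \eqref{eqw}, and satisfies $\Delta w\ge0$ and \eqref{squeeze}. By \eqref{squeeze} and Step 1, $w$ extends continuously to $t=0$ with value $\frac76|x|^2$, and the corresponding $u$ has the announced bounds. Finally, $M(t)-2t^{1/6}\le\sup_xw(x,t)\le M(t)$, whence
$$\lim_{t\to0}\Big(\sup_xw(x,t)+\tfrac16\log t\Big)=\tfrac16\log\Lambda.$$
Different values of $\Lambda$ therefore give different solutions.\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{thm-sub}.} Write $x=(y,z)\in\R^3\times\R$, and take $A=[0,\infty)$, $b=0$ and $\sigma={\rm diag}(\alpha^\beta I_3,\alpha^{p/2})$. Let $\psi=-\chi(z^2/2)$, where $\chi$ is smooth, bounded, concave and nondecreasing on $[0,\infty)$, with $\chi(r)=r$ for $r\le T/2$. Then $\psi''\ge-1$, with equality for $z^2\le T$.

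Let $g\in C^\infty(\R)$ vanish on $(-\infty,0]$ and satisfy $g''>0$ on $(0,\infty)$. Set
$$w=g\Big(t-\frac1{|y|}-z^2\Big).$$
On $\R^4\times[0,T]$ this function is smooth and bounded, it vanishes near $y=0$ and at $t=0$, and it is not identically zero. Since $1/|y|$ is harmonic,
$$w_t=g',\qquad\Delta_yw=|y|^{-4}g'',\qquad w_{zz}=4z^2g''-2g'.$$
Define
$$
E(x,t,\alpha)=w_t-\alpha^{2\beta}\Delta_yw-\alpha^pw_{zz},\qquad\ell=\alpha^p+E^+.
$$
We have
\begin{equation}\label{estE}
\frac{E^+}{1+\alpha^p}\le\Big(2w_t-\frac{\alpha^{2\beta}}{1+\alpha^p}\Delta_yw\Big)^+.
\end{equation}
In particular $\alpha^p\le\ell\le C(1+\alpha^p)$. Now $2\beta>p$, and $\Delta_yw>0$ wherever $w_t>0$. So at each point the right-hand side of \eqref{estE} vanishes for large $\alpha$, and by Dini's theorem it tends to $0$ locally uniformly as $\alpha\to\infty$. It follows that the functions $\ell(\cdot,\cdot,\alpha)/(1+\alpha^p)$ are equicontinuous on compact sets. Thus {\bf (A)} and {\bf (C)}(i) hold.

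For $u_1=\psi$ and $u_2=\psi+w$, the quantity $\partial_tu_i+h(x,t,Du_i,D^2u_i,\alpha)$ is equal to
$$-\alpha^p(\psi''+1)-E^+\quad\mbox{and}\quad-\alpha^p(\psi''+1)+E-E^+$$
respectively. Both expressions are nonpositive. The second one vanishes for $\alpha=0$, since $w_t\ge0$. The first one vanishes for $\alpha=0$ at points where $w=0$. At points where $w>0$ we have $z^2<T$, and it vanishes for large $\alpha$. So $u_1$ and $u_2$ are classical solutions of \eqref{hjb}.\hfill$\Box$
\medskip

\noindent{\bf Proof of Proposition \ref{prop}.}

\noindent{\it 1. Cases (a) and (b).} Here $H=c_1|q|^{1+\theta}$ and $H=c_2((-X)^+)^{1+\theta}$ respectively, with $c_1,c_2>0$, and we take $u=0$. In both cases the value of $H$ on the function $-K|x|^p$, $K>0$, is $cK^{1+\theta}|x|^p$ for some $c>0$.

By averaging, choose a smooth nondecreasing $\tilde\omega$ on $(0,\infty)$ with $\omega(r/2)\le\tilde\omega(r)\le\omega(r)$. For $t>0$, define $R(t)$ and $K(t)$ by
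$$
\int_{R(t)}^\infty\frac{dr}{r\,\tilde\omega(r)^\theta}=\frac{ct}p,\qquad K=\tilde\omega(R).
$$
Then $pR'=-cRK^\theta$, $K'\le0$, and $R(t)\to\infty$ as $t\to0$. Let
$$v=-K(t)\,(|x|^p-R(t)^p)^+\ \mbox{ for }t>0,\qquad v(\cdot,0)=0.$$
This function is continuous, takes negative values, and satisfies $v\ge-|x|^p\omega(|x|)$. It solves the equation for $|x|<R$, and it cannot be touched from below where $|x|=R$. For $|x|>R$,
$$v_t\ge pKR^{p-1}R'=-cK^{1+\theta}R^p\ge-cK^{1+\theta}|x|^p.$$
So $v$ is a supersolution.
\medskip

\noindent{\it 2. Case (c): the subsolution.} Here $H=0$ if $\Tr\,X\ge-1$, and $H=+\infty$ otherwise. The construction is guided by Burkholder's link between exit times and harmonic majorants of $|x|^2$ \cite{burk}.

Let $\omega_j=\omega(2^{j/2})$, so that $\sum1/\omega_j<\infty$. Put $G_{-1}=0$ and $G_j=\min_{0\le i\le j}(3/2)^{j-i}\omega_i$. For $j\ge0$ we have
$$G_j\le\omega_j,\qquad G_j\le G_{j+1}\le\tfrac32G_j,\qquad\sum1/G_j\le3\sum1/\omega_j<\infty.$$
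On the closed half-plane $\{{\rm Re}\,\xi\ge0\}$, define
$$
\Phi(\xi)=\xi\sum_{j\ge0}(G_j-G_{j-1})\frac\xi{\xi+2^j}.
$$
The fraction $\xi/(\xi+2^j)$ has modulus at most $\min\{1,2^{-j}|\xi|\}$. Its real part is nonnegative, and is at least $1/2$ if $|\xi|\ge2^j$. So $\Phi$ is continuous, holomorphic in the interior, and
\begin{equation}\label{estPhi}
\tfrac12G_j|\xi|\le|\Phi(\xi)|\le7G_j|\xi|\quad\mbox{for }2^j\le|\xi|<2^{j+1},
\end{equation}
while $|\Phi(\xi)|\le4G_0|\xi|$ for $|\xi|<1$. Moreover ${\rm Re}\,\Phi\le0$ on the imaginary axis, and $\Phi>0$ on the positive real axis.

Identify $\R^2$ with $\mathbb{C}$. Let $u(x)=({\rm Re}\,\Phi(x^2))^+/(7G_0)$ for $|\arg x|<\pi/4$, and $u=0$ elsewhere. Then $u$ is continuous and subharmonic, hence a subsolution, and $u\le|x|^2\omega(|x|)$.
\medskip

\noindent{\it 3. Case (c): the supersolution.} Let
$$\varrho(r)=1+\sum_{j\ge0}2^{j+1}{\bf 1}_{\{r\ge2^{j-1}G_j\}}.$$
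This function is nondecreasing, $\int_0^\infty\varrho(r)(1+r^2)^{-1}dr<\infty$, and $|\xi|\le\varrho(|\Phi(\xi)|)$ by \eqref{estPhi}. Let $V$ be twice the Poisson integral, in the right half-plane, of the boundary function $ir\mapsto\varrho(|r|)$. Seen from a point $\zeta$, the set $\{ir:|r|\ge|\zeta|\}$ has harmonic measure $1/2$. Hence $V(\zeta)\ge\varrho(|\zeta|)$. By dominated convergence, $V(\zeta)=o(\zeta)$ as $\zeta\to+\infty$ along the real axis.

On $\Omega=\{u>0\}$, the function $Y=V(\Phi(x^2))-|x|^2$ therefore satisfies $Y\ge0$ and $\Delta Y=-4$. Also $u-Y\to+\infty$ along the positive real axis. Let
$$v=\min\{u,Y+1/t\}\ \mbox{ in }\Omega\times(0,T],\qquad v=u\ \mbox{ elsewhere.}$$
Then $v=u$ on the open set $\{tu<1\}$, so $v$ is continuous. Clearly $0\le v\le u$ and $v\not\equiv u$. Let $\varphi$ touch $v$ from below. If $v=u$ at the contact point, then $\varphi$ also touches $u$ from below, so $\varphi_t\ge0$, while $H\ge0$. If $v<u$ there, then $\Delta\varphi\le-4$ and $H=+\infty$. Thus $v$ is a supersolution.\hfill$\Box$

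\end{document}
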